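\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Uniqueness of ground states on spheres]{Uniqueness of ground states on spheres and metrics of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least energy solution of $\Delta u-\lambda u+\lambda u^q=0$ on the round sphere $S^n$ is unique up to rotations and nondegenerate, for every $n\ge2$, every subcritical $q$ and every $\lambda>n/(q-1)$. It is the only solution of Morse index one. More generally, for every isoparametric family we show that past the first bifurcation value exactly two solutions are monotone across the family. For all $\lambda$, we classify the solutions of index one in the space of functions constant on its leaves. Uniqueness results for constant scalar curvature metrics conformal to Riemannian products follow.
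\end{abstract}
\maketitle

\section{Introduction}

Let $(M^m,g)$ be a closed Riemannian manifold with scalar curvature $s_g$, $m\ge3$. Put $p_m=2m/(m-2)$ and $a_m=4(m-1)/(m-2)$. The metric $u^{p_m-2}g$ has constant scalar curvature exactly when $u>0$ is a critical point of the Yamabe functional
$$Y(u)=\frac{\int_M a_m|\nabla u|^2+s_gu^2\ dvol_g}{\|u\|_{p_m}^2}.$$
A minimizer always exists, but if the minimum is positive it is hard to decide how many there are. Obata \cite{Obata} settled the case of Einstein metrics. Kobayashi \cite{Kobayashi} and Schoen \cite{Schoen} settled that of $S^n\times S^1$, where the problem reduces to an autonomous ordinary differential equation.

Consider now a product $(S^n\times N^k,g_0+h)$, where $g_0$ is the metric of curvature one, $n\geq2$, and $s_h$ is constant. For functions on $S^n$ the Yamabe equation becomes
\begin{equation}\label{SY}
-\Delta u+\lambda u=\lambda u^q,\qquad u>0,
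\end{equation}
with $q=p_{n+k}-1$ and $\lambda=(n(n-1)+s_h)/a_{n+k}$. For any $\lambda>0$ and $1<q<p_n-1$ (we set $p_m=\infty$ for $m\le2$), this is also the equation of the extremals in the sharp Sobolev inequality
\begin{equation}\label{Sob}
\|\nabla u\|_2^2+\lambda\|u\|_2^2\ \ge\ I(\lambda)\,\|u\|_{q+1}^2\qquad\text{on }S^n .
\end{equation}
Bidaut-V\'eron and V\'eron \cite{BVV} proved that $u=1$ is the only solution if $\lambda\le n/(q-1)$; see also Beckner \cite{Beckner}. For larger $\lambda$ the extremals, or \emph{ground states}, are not constant. The function $I(\lambda)$ is studied in that range by Dolbeault, Esteban and Laptev \cite{DEL}.

Many solutions have been found by global bifurcation. Radial ones were obtained by Jin, Li and Xu \cite{JLX}; see also Petean \cite{Petean}. Henry and Petean \cite{HP} found solutions constant along any given isoparametric hypersurface. Betancourt de la Parra, Julio-Batalla and Petean \cite{BJP} extended this to other manifolds and larger exponents. All these results are lower bounds. They do not say whether a branch turns back, whether it contains the ground states, or whether there are similar solutions off the branch.

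In Euclidean space the uniqueness of ground states is a theorem of Kwong \cite{Kwong}, and in hyperbolic space it is due to Mancini and Sandeep \cite{MS}. On the sphere, perturbation arguments are available when $\lambda$ is close to $n/(q-1)$ or very large, but we know of no earlier result for the whole range. The situation differs from the Euclidean one because the number of positive radial solutions grows with $\lambda$. A proof has to single out the monotone ones. In this article we do so for all isoparametric families at once.

\medskip

Let $f:S^n\to[-1,1]$ be the restriction of a Cartan--M\"unzner polynomial of degree $l$. By \cite{Munzner}, every isoparametric hypersurface is a level set of such a function. Let $d_\pm$ be the codimension of the focal submanifold $f^{-1}(\pm1)$. As in \cite{HP}, let $S_f$ be the space of functions of $f$. The first bifurcation value in $S_f$ is
$$\lambda_1=\frac{l(n+l-1)}{q-1}.$$
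We call a solution \emph{increasing} if it is a nonconstant, nondecreasing function of $f$. The linearized operator at a solution is $L=-\Delta+\lambda-\lambda qu^{q-1}$, and the \emph{index} is its number of negative eigenvalues. The index in $S_f$, and nondegeneracy in $S_f$, refer to the restriction of $L$ to $S_f$.

\begin{Theorem}\label{A}
Let $1<q<p_{d_+}-1$. For every $\lambda>\lambda_1$, equation \eqref{SY} has exactly one increasing solution $u_\lambda^+$. It is nondegenerate and of index one in $S_f$, and it depends analytically on $\lambda$. If $d_+\le d_-$, there is no increasing solution for $\lambda\le\lambda_1$.
\end{Theorem}

Applied to $-f$, the theorem gives a unique decreasing solution $u_\lambda^-$ when $q<p_{d_-}-1$. Both conditions on $q$ hold in the subcritical range considered in \cite{HP}, since $d_\pm\le n$. When $d_+\ge d_-$ the bound on $q$ cannot be improved; see the remark after Lemma \ref{convex}.

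For $l=1$ the function $f$ is linear, and we obtain the analogue of Kwong's theorem.

\begin{Theorem}\label{B}
Let $n\ge2$, $1<q<p_n-1$ and $\lambda>n/(q-1)$. Up to rotations, equation \eqref{SY} has exactly one solution $u_\lambda$ of index one. It is radial and monotone, and the kernel of $L$ consists of its derivatives along Killing fields.

The set $\mathcal M$ of extremals of \eqref{Sob} consists of the multiples of the rotations of $u_\lambda$. The function $I$ is real analytic on $(n/(q-1),\infty)$, and there is $c=c(n,q,\lambda)>0$ such that
$$\|\nabla u\|_2^2+\lambda\|u\|_2^2-I(\lambda)\|u\|_{q+1}^2\ \ge\ c\,\mathrm{dist}_{H^1}(u,\mathcal M)^2\qquad\text{for all }u\in H^1(S^n).$$
\end{Theorem}

For metrics of constant scalar curvature these theorems read as follows.

\begin{Corollary}\label{C}
Let $(N^k,h)$ be closed, with constant scalar curvature $s_h>nk$. On the positive functions on $S^n$, the Yamabe functional of $g_0+h$ has exactly one local minimum, up to rotations and constant factors. If $n(n-1)+s_h>(n+k-1)\,l(n+l-1)$, then $[g_0+h]$ contains exactly two unit volume metrics of constant scalar curvature whose conformal factors are nonconstant monotone functions of $f$.
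\end{Corollary}

The minimum in the corollary is the restricted Yamabe constant introduced by Akutagawa, Florit and Petean \cite{AFP}. Combining the corollary with \cite{BVV}, for every $T>0$ the $O(k+1)$-equivariant Yamabe problem on $(S^n\times S^k,g_0^n+Tg_0^k)$ has exactly one minimizing metric, up to isometry and scale. We do not consider here conformal factors which vary along $N$.

When $d_+\ne d_-$, one of the two branches continues below $\lambda_1$. We can still list all the solutions of index one in $S_f$. These include all local minima of the restricted functional used in \cite[Section 5]{HP}.

\begin{Theorem}\label{D}
Let $d_+\ge d_-$ and $1<q<p_{d_+}-1$. There is $\lambda_*\in(0,\lambda_1]$, with $\lambda_*<\lambda_1$ exactly when $d_+>d_-$, such that $u^+_\lambda$ extends to an analytic family of increasing solutions for $\lambda>\lambda_*$, nondegenerate in $S_f$. The solutions of index one in $S_f$ are precisely:
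\begin{itemize}
\item[a)] the constant $1$, for $\lambda\le\lambda_1$;
\item[b)] $u^-_\lambda$ for $\lambda>\lambda_1$, and $u^+_\lambda$ for $\lambda>\lambda_*$;
\item[c)] if $d_+>d_-$, the degenerate solution $\lim_{\lambda\downarrow\lambda_*}u^+_\lambda$, for $\lambda=\lambda_*$.
\end{itemize}
\end{Theorem}

The proofs of Theorems \ref{A} and \ref{D} use only the form \eqref{Jac} of the Laplacian on $S_f$. They therefore also apply to radial functions on the real, complex, quaternionic and Cayley projective spaces, where $d_+$ is the dimension and $d_-=1,2,4,8$.

The main point is the identity \eqref{key}. It expresses the distance of the second eigenvalue from degeneracy as a sum of two terms, whose signs follow from two convexity properties. The substitution $v=u^{-(q-1)/2}$ and the function $P$ below come from the rigidity arguments of \cite{Obata, GS, BVV}. Lemma \ref{Gsign} is in the spirit of the generalized Poho\v zaev identities of \cite{SW}. The strategy of fixing the direction of every turning point, used in Section 6, is familiar from \cite{OS}.

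\section{Some observations on monotone solutions}

Put $d=(d_++d_-)/2$ and $b=(d_--d_+)/2$. The Cartan--M\"unzner equations give $|\nabla f|^2=l^2(1-f^2)$ and $\Delta f=l^2(b-d\,f)$, with $d=1+(n-1)/l$; see \cite[Section 2]{HP}. Hence $\Delta(u\circ f)=l^2(\cL u)\circ f$, where
\begin{equation}\label{Jac}
\cL u=\Gamma u''+(b-d\,x)u',\qquad\Gamma=1-x^2,\quad x\in[-1,1].
\end{equation}
Let $\varrho=(1-x)^{d_+/2-1}(1+x)^{d_-/2-1}$, which is proportional to the density of the push-forward of the volume by $f$. Let $\varrho_j=\Gamma^j\varrho$. Then
\begin{equation}\label{comm}
\cL u=\varrho^{-1}(\varrho_1u')',\qquad(\cL u)'=\varrho_1^{-1}(\varrho_2u'')'-d\,u'.
\end{equation}
From now on $d_\pm\ge1$ may be real numbers, and we write $\lambda$ in place of $\lambda/l^2$. Integrals without a measure are over $[-1,1]$ with respect to $dx$. Equation \eqref{SY} becomes
\begin{equation}\label{ODE}
\cL u+F(u)=0,\qquad F(u)=\lambda(u^q-u).
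\end{equation}
We use the constants
$$a=\frac2{q-1},\qquad D=2a+2,\qquad\Lambda=(q-1)\lambda,\qquad\sigma=\Lambda-d.$$
Thus $\lambda>\lambda_1$ means $\sigma>0$. The condition $q<p_{d_+}-1$ means $D>d_+$, and we assume it unless stated otherwise.

Solutions of \eqref{SY} in $S_f$ correspond to positive continuous functions with
\begin{equation}\label{int}
\varrho_1(x)u'(x)=\int_x^1\varrho F(u)=-\int_{-1}^x\varrho F(u).
\end{equation}
Near an endpoint the contraction principle applies to \eqref{int}, both for continuous and for holomorphic functions. So there is exactly one local solution with a given positive value at $1$ (or at $-1$), and it is analytic in $x$, in that value and in the parameters. In the same way, a smooth solution of a linear equation of this type is zero if it vanishes at an endpoint.

We will repeatedly use the following elementary fact.

\medskip
$(*)$ \emph{Let $y$ be continuous with $y(\pm1)=0$. If $y'=pg$ on $(-1,1)$, with $p>0$ and $g$ strictly decreasing, then $y>0$ on $(-1,1)$.}
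\medskip

Indeed $g$ must change sign, so $y$ first increases and then decreases.

\begin{Lemma}\label{uconvex}
An increasing solution satisfies $u'>0$ on $[-1,1]$ and $u''>0$ on $(-1,1)$.
\end{Lemma}
\begin{proof}
By \eqref{comm},
\begin{equation}\label{du}
(\varrho_2u'')'=\varrho_1\,(d-F'(u))\,u'.
\end{equation}
This is a linear equation for $u'\ge0$, so a zero of $u'$ in $[-1,1]$ would force $u'\equiv0$. Since $d-F'(u)$ is strictly decreasing in $x$, $(*)$ gives $u''>0$.
\end{proof}

Fix an increasing solution, and set $v=u^{-1/a}$ and $w=-v'>0$. Note that $u^2=v^{2-D}$, $u^{q+1}=v^{-D}$ and $u'=av^{-D/2}w$. Equation \eqref{ODE} reads
\begin{equation}\label{veq}
v\cL v=\tfrac D2\Gamma v'^2+\tfrac\Lambda2(1-v^2).
\end{equation}
Define
$$P=\cL v+\Lambda v,\qquad\beta=(D-d)x+b,\qquad G=(D-1)\Gamma v''+\beta w.$$
Observe that $\beta(1)=D-d_+$ and $\beta(-1)=d_--D$. We can compute $P'$ in two ways. Differentiating $vP=\frac D2\Gamma v'^2+\frac\Lambda2(1+v^2)$ gives the first expression below, and \eqref{comm} gives the second:
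\begin{equation}\label{dP}
P'=-\frac{wG}v=\varrho_1^{-1}(\varrho_2v'')'-\sigma w.
\end{equation}
Comparing them we get
\begin{equation}\label{E}
(\varrho_2v^{1-D}v'')'=\varrho_1v^{1-D}w\Big(\sigma-\frac{\beta w}v\Big).
\end{equation}

\begin{Lemma}\label{convex}
a) If $b\ge0$, then $\sigma>0$.

b) If $D>d$ and $\sigma\ge0$, then $v''\ge0$ and $v''\not\equiv0$.
\end{Lemma}
\begin{proof}
a) Integration of \eqref{E} gives
\begin{equation}\label{KW}
\sigma\int\varrho_1v^{1-D}w=a^{-2}\int\varrho_1\,\beta\,u'^2.
\end{equation}
If $D\le d$, then $\beta\ge\beta(1)>0$ and we are done. If $D>d$, then $\beta$ and $u'^2$ are both strictly increasing. Since $\varrho_2'=(b-(d+2)x)\varrho_1$, the mean of $\beta$ with respect to $\varrho_1$ is $(D+2)b/(d+2)\ge0$. Chebyshev's integral inequality then shows that the right side of \eqref{KW} is positive.

b) Let $E=\varrho_2v^{1-D}v''$ and $\kappa=\beta w/v$. Then $E(\pm1)=0$. Suppose that $E$ has a negative minimum. At that point \eqref{E} gives $\kappa=\sigma$, so $\beta\ge0$, and
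$$\kappa'=(D-d)\frac wv+\beta\Big(\frac{w^2}{v^2}-\frac{v''}v\Big)>0.$$
Hence $E''=-\varrho_1v^{1-D}w\kappa'<0$, which is impossible at a minimum. Finally, if $v''\equiv0$, then $w$ is constant and $\beta w=\sigma v$. This is impossible because $\beta$ is strictly increasing and $\sigma v$ is nonincreasing.
\end{proof}

{\bf Remark}: Lemma \ref{uconvex} and \eqref{KW} hold for every $q>1$. Suppose that $b\le0$ and $D\le d_+$. Then either $\beta\le0$, or $\beta$ is decreasing with nonpositive mean. In both cases \eqref{KW} gives $\sigma\le0$. So for $d_+\ge d_-$ and $q\ge p_{d_+}-1$ there is no increasing solution with $\lambda>\lambda_1$.

\begin{Lemma}\label{Gsign}
We have $G(1)>0$. If $D\le d_-$, then $G\ge0$ on $[-1,1]$. If $D>d_-$, there is $x_0\in(-1,1)$ such that $G<0$ on $[-1,x_0)$ and $G>0$ on $(x_0,1]$.
\end{Lemma}
\begin{proof}
The boundary values are $G(1)=(D-d_+)w(1)$ and $G(-1)=(d_--D)w(-1)$. Put $\gamma=(d-1)x-b$. By \eqref{dP}, $(\Gamma v'')'=-wG/v+(d\,x-b)v''+\sigma w$. Therefore
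$$G'=-(D-1)\frac wvG+D\gamma v''+\big((D-1)\sigma+D-d\big)w.$$
Substitute $v''=(G-\beta w)/((D-1)\Gamma)$, and let
$$\theta=\big((1-x)^{d_+-1}(1+x)^{d_--1}\big)^{\frac D{2(D-1)}},\qquad H=\theta v^{1-D}G.$$
Since $\theta'/\theta=-D\gamma/((D-1)\Gamma)$, we obtain
$$H'=\theta v^{1-D}w\,K,\qquad K=(D-1)\sigma+D-d-\frac D{D-1}\frac{\beta\gamma}\Gamma .$$
In partial fractions,
$$K=\mathrm{const}-\frac D{2(D-1)}\left(\frac{(D-d_+)(d_+-1)}{1-x}+\frac{(D-d_-)(d_--1)}{1+x}\right).$$

If $D\le d_-$, then $K$ is nonincreasing. So $H$ is first nondecreasing and then nonincreasing. As $H(\pm1)\ge0$, we get $H\ge0$.

If $D>d_-$, then $K$ is concave, so $\{H'>0\}$ is an interval. It is nonempty, because $H$ is negative just to the right of $-1$ and positive just to the left of $1$. Outside this interval $H$ is nonincreasing. Hence $H$ is negative to the left of the interval and positive to the right of it, and it has exactly one zero in $(-1,1)$.
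\end{proof}

\section{Eigenvalues of the linearized equation}

We keep the increasing solution $u$ fixed, and let $L=-\cL-F'(u)$. Put
$$d\nu=\varrho v^{-D}dx,\qquad\cA\psi=v^D\varrho^{-1}(\varrho_1v^{2-D}\psi')'.$$
Using \eqref{ODE} one finds
\begin{equation}\label{conj}
L(u\psi)=-u^q(\cA\psi+\Lambda\psi).
\end{equation}
The Sturm--Liouville operator $-\cA$ is self-adjoint in $L^2(\nu)$, with simple eigenvalues $0=\mu_0<\mu_1<\cdots$ and smooth eigenfunctions. By \eqref{conj}, the index of $u$ in $S_f$ is the number of $\mu_j<\Lambda$, and $u$ is degenerate exactly when some $\mu_j$ equals $\Lambda$.

Write $\mu=\mu_1$, and let $\psi$ be a corresponding eigenfunction. It changes sign once, and we take $\psi(1)>0$. Set
$$\xi=u^2\psi',\qquad\Phi=\varrho_1\xi.$$
Then $\Phi(\pm1)=0$ and $\Phi'=-\mu\varrho v^{-D}\psi$. Hence $\Phi>0$ and $\psi'>0$ on $(-1,1)$. For every smooth $g$,
\begin{equation}\label{parts}
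\mu\int g\psi\,d\nu=\int g'\Phi.
\end{equation}

\begin{Lemma}\label{Theta}
The functions $\Theta=\xi/u'$ and $\xi$ have positive derivatives on $(-1,1)$.
\end{Lemma}
\begin{proof}
Since $(\varrho_1u')'=-\varrho F(u)$, the equation for $\Phi=\varrho_1u'\Theta$ can be written as
$$y-F(u)u^{-q-1}\Theta=-\mu\psi,\qquad\text{where }y=\Gamma u'u^{-q-1}\Theta'.$$
Differentiate, using $F(u)u^{-q-1}=\lambda(u^{-1}-u^{-q})$ and $\psi'=u'u^{-2}\Theta$. This gives
$$y'-F(u)u^{-q-1}\Theta'=u'u^{-2}\Theta\,(\lambda qu^{1-q}-\lambda-\mu).$$
After multiplication by $\varrho_1u'$ it becomes
$$(\varrho_1u'y)'=\varrho_1u'^2u^{-2}\Theta\,(\lambda qu^{1-q}-\lambda-\mu).$$
The last factor is strictly decreasing, so $y>0$ by $(*)$. Thus $\Theta'>0$. By Lemma \ref{uconvex}, also $\xi'=u''\Theta+u'\Theta'>0$.
\end{proof}

\begin{Proposition}\label{nondeg}
If $\sigma\ge0$, or if $D\le d_-$, then $\mu>\Lambda$. In particular $u$ is nondegenerate and has index one in $S_f$.
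\end{Proposition}
\begin{proof}
A direct computation gives $\cA(1/v)=-\cL v+D\Gamma v'^2/v$. By \eqref{veq} this means
\begin{equation}\label{AP}
\cA(1/v)+\Lambda/v=P.
\end{equation}
Pair \eqref{AP} with $\psi$ in $L^2(\nu)$ and apply \eqref{parts}. We get $(\Lambda-\mu)\int(1/v)'\Phi=\int P'\Phi$. Now insert the two expressions \eqref{dP}, and integrate by parts in the second:
\begin{equation}\label{key}
(\mu-\Lambda)\int\frac w{v^2}\Phi\ =\ \int\frac{wG}v\Phi\ =\ \sigma\int w\Phi+\int\varrho_2\,v''\xi'.
\end{equation}
If $D\le d_-$, the middle expression is positive by Lemma \ref{Gsign}. Otherwise $D>d_\pm$, so $D>d$. Then for $\sigma\ge0$ the last expression is positive by Lemmas \ref{convex}(b) and \ref{Theta}.
\end{proof}

\section{Proof of Theorem \ref{A}}

We fix $d$ and $q$, and regard $b$ and $\lambda$ as parameters. Take the local solutions with prescribed values at $1$ and at $-1$, and compare their values and derivatives at $x=0$. This represents the solutions of \eqref{ODE} as the zeros of an analytic map of $(u(1),u(-1),b,\lambda)$ into $\mathbb R^2$. Its derivative in the first two variables is invertible exactly when $L$ has no kernel. So the implicit function theorem applies at every nondegenerate solution. By Lemma \ref{uconvex}, solutions close to an increasing one are increasing.

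\begin{Lemma}\label{compact}
Let $u_j$ be increasing solutions with parameters $(b_j,\lambda^j)\to(b,\lambda)$, where $\lambda\ge0$ and $D>d-b$. Then $\lambda>0$, and a subsequence converges in $C^1$ to an increasing solution or to the constant $1$. The second case can occur only if $\lambda=\lambda_1$.
\end{Lemma}
\begin{proof}
The functions $y_j=(\lambda^j)^{1/(q-1)}u_j$ solve $\cL y+y^q-\lambda^jy=0$. Suppose that $M_j=y_j(1)\to\infty$. Then $U_j(t)=M_j^{-1}y_j(\cos(M_j^{-1/a}t))$ converges locally to a positive decreasing solution on $[0,\infty)$ of
$$U''+\frac{d_+-1}tU'+U^q=0,\qquad U(0)=1,\quad U'(0)=0.$$
We recall why no such solution exists. Integration gives $-U'\ge tU^q/d_+$, and hence $U\le Ct^{-a}$. By the mean value theorem, $|U'|\le Ct^{-a-1}$ along a sequence $t\to\infty$. Along this sequence the Poho\v zaev function
$$t^{d_+}\Big(\frac{U'^2}2+\frac{U^{q+1}}{q+1}\Big)+\frac{d_+-2}2t^{d_+-1}UU'$$
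is $O(t^{d_+-D})$, so it tends to zero. But it vanishes at $0$ and has derivative $(1-d_+/D)t^{d_+-1}U^{q+1}>0$. This is a contradiction.

So the $y_j$ are bounded, and by \eqref{int} they are bounded in $C^2$. A subsequence converges in $C^1$ to a nondecreasing solution $y\ge0$. Integrating \eqref{du} we get
\begin{equation}\label{avg}
\int(qy_j^{q-1}-\lambda^j-d)\,y_j'\,\varrho_1=0.
\end{equation}
Hence $qy(1)^{q-1}\ge d$, so $y\not\equiv0$ and therefore $y>0$. The relation $\int y^q\varrho=\lambda\int y\varrho$ shows that $\lambda>0$. If $y$ is constant, then $y^{q-1}=\lambda$, and \eqref{avg} forces $(q-1)\lambda=d$.
\end{proof}

The first nonconstant eigenfunction of $-\cL$ is $\phi=x-b/d$, with eigenvalue $d$. By the theorem of Crandall and Rabinowitz on simple eigenvalues \cite{CR}, the nonconstant solutions near $(1,\lambda_1)$ lie on a smooth arc
\begin{equation}\label{arc}
u(s)=1+s\phi+O(s^2),\qquad\lambda=\lambda(s),\qquad|s|<\varepsilon.
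\end{equation}
The increasing ones are those with $s>0$. Along any arc of solutions,
\begin{equation}\label{tangent}
L\dot u=\dot\lambda\,(u^q-u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
The last assertion is Lemma \ref{convex}(a).

By Proposition \ref{nondeg}, every increasing solution with $\lambda>\lambda_1$ is nondegenerate and of index one. By Lemma \ref{compact} and the implicit function theorem, their number $\mathcal N(b,\lambda)$ is finite and locally constant on the convex set
$$\{(b,\lambda):\ d\pm b\ge1,\ \ d-b<D,\ \ \lambda>\lambda_1\}.$$
If this set contains $(b,\lambda)$ with $b<0$, it also contains $(0,\lambda)$. So it is enough to compute $\mathcal N$ for some $b\ge0$ and $\lambda$ close to $\lambda_1$.

For $b\ge0$ there is no increasing solution at $\lambda_1$. By Lemma \ref{compact}, all increasing solutions with $\lambda$ close to $\lambda_1$ therefore lie on the half $s>0$ of \eqref{arc}. On that half $\lambda(s)>\lambda_1$ by Lemma \ref{convex}(a). Moreover $\dot\lambda(s)\ne0$ there, by \eqref{tangent} and nondegeneracy. Thus $\lambda(s)$ is strictly increasing for small $s>0$, and $\mathcal N=1$. Analytic dependence on $\lambda$ follows from the implicit function theorem.
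\end{proof}

\section{Proof of Theorem \ref{B}}

Let $Q(\varphi)=\int_{S^n}|\nabla\varphi|^2-F'(u)\varphi^2$ be the quadratic form of $L$. The next lemma adapts to the sphere the arguments of Pacella \cite{Pacella} and Brock \cite{Brock}.

\begin{Lemma}\label{sym}
A solution of \eqref{SY} of index one is a nondecreasing function of $\langle z,e_0\rangle$, $z\in S^n$, for some unit vector $e_0$.
\end{Lemma}
\begin{proof}
For a unit vector $e$, let $R_e$ be the reflection in $e^\perp$, let $\Omega_e=\{\langle z,e\rangle>0\}$, and let $y_e=u-u\circ R_e$. Since $F$ is strictly convex, $Ly_e\le0$, with strict inequality where $y_e\ne0$. Suppose that $y_e$ takes both signs in $\Omega_e$. As $y_e$ is odd under $R_e$, the restrictions of $y_e^+$ to $\Omega_e$ and to $\Omega_{-e}$ are both nonzero. They span a plane on which $Q$ is negative definite, contradicting the hypothesis. So $y_e$ does not change sign in $\Omega_e$.

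Let $V=\int_{S^n}u(z)\,z\,dz$. Then $\langle V,e\rangle=\int_{\Omega_e}y_e(z)\langle z,e\rangle\,dz$. Hence $y_e\ge0$ in $\Omega_e$ whenever $\langle V,e\rangle\ge0$. If $z\ne z'$ and $\langle V,z\rangle\ge\langle V,z'\rangle$, the choice $e=(z-z')/|z-z'|$ gives $u(z)\ge u(z')$. We take $e_0=V/|V|$, or any $e_0$ if $V=0$, in which case $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\lambda>n/(q-1)$ the constant solution has index at least $n+2$. So, by Lemma \ref{sym} and Theorem \ref{A} with $l=1$ and $d_\pm=n$, any solution of index one is a rotation of $u_\lambda:=u_\lambda^+$.

Let $t$ be the distance from the maximum point of $u_\lambda$, and expand in spherical harmonics on $S^{n-1}$. In degree $j$ the operator $L$ becomes $L_j=L_0+j(j+n-2)/\sin^2t$. By Theorem \ref{A}, $L_0$ has one negative eigenvalue and no kernel. The function $\partial_tu_\lambda$ lies in the kernel of $L_1$ and does not vanish on $(0,\pi)$. Hence $0$ is the lowest eigenvalue of $L_1$, it is simple, and $L_j>0$ for $j\ge2$. This proves that $u_\lambda$ has index one and that the kernel of $L$ comes from rotations.

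Since $q$ is subcritical, normalized minimizing sequences for \eqref{Sob} are precompact in $H^1$. A nonzero extremal does not change sign, so it is a multiple of a solution $u$ of \eqref{SY}. At a local minimum of the Sobolev quotient, $Q\ge0$ on $\{\int u^q\varphi=0\}$, while $Q(u)<0$. So $u$ has index one. This identifies $\mathcal M$, and $I(\lambda)=\lambda\|u_\lambda\|_{q+1}^{q-1}$ is analytic.

The difference of the two sides of \eqref{Sob} is of class $C^2$ away from $0$. Its Hessian at $u=u_\lambda$ is twice
$$Q(\varphi)+(q-1)\lambda\Big(\int u^q\varphi\Big)^2\Big/\int u^{q+1}.$$
This form is nonnegative, and its kernel is spanned by $u$ and $\ker L$, that is, it is the tangent space of $\mathcal M$. As the form is a compact perturbation of the square of the $H^1$ norm, it is coercive on the normal space. Taylor's formula gives the stability inequality near $\mathcal M\setminus\{0\}$. Homogeneity and the compactness of minimizing sequences give it everywhere.
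\end{proof}

To obtain Corollary \ref{C}, note that on functions on $S^n$ the Yamabe functional is a constant multiple of the Sobolev quotient with $q=p_{n+k}-1$ and
$$(q-1)\lambda=\frac{n(n-1)+s_h}{n+k-1}.$$
This number exceeds $n$ exactly when $s_h>nk$. Local minima have index one, so the first assertion follows from Theorem \ref{B}. The second is Theorem \ref{A} for $f$ and $-f$.

\section{Proof of Theorem \ref{D}}

We return to the notation of Sections 2 and 3.

\begin{Lemma}\label{mono}
If $d>1$, a nonconstant solution of index one in $S_f$ is monotone.
\end{Lemma}
\begin{proof}
With $x=\cos t$ we have $\cL=\partial_t^2+\eta\,\partial_t$, where
$$\eta=\tfrac{d_+-1}2\cot\tfrac t2-\tfrac{d_--1}2\tan\tfrac t2,\qquad\eta_t<0.$$
Differentiating the equation gives $Lu_t=\eta_tu_t$. If $u_t$ vanished at some $t_0\in(0,\pi)$, its restrictions to $(0,t_0)$ and $(t_0,\pi)$ would span a plane on which the quadratic form of $L$ is negative definite.
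\end{proof}

\begin{Proposition}\label{skew}
If $u$ is an increasing solution with $\mu=\Lambda$, then $\int\psi^3d\nu<0$.
\end{Proposition}
\begin{proof}
By Proposition \ref{nondeg} we have $D>d_-$, so $G$ changes sign as described in Lemma \ref{Gsign}. Put
$$r=\frac{\psi'}{(1/v)'}=\frac{v^2\psi'}w,\qquad J=-\varrho_2v^{-D}w^2r'.$$
Then $\Phi=\varrho_1v^{-D}wr$ and $r=av^{D/2}\Theta$.

We first show that $J>0$. The equation for $\psi$ reads $\Gamma wr'+r\cA(1/v)=-\Lambda\psi$. Differentiating and using \eqref{AP}, we get
$$(\Gamma wr')'+r'\cA(1/v)=-rP'.$$
Multiply by $\varrho_1v^{-D}w$, whose derivative is $\varrho v^{-D}\cA(1/v)$. By \eqref{dP} the result is
\begin{equation}\label{dJ}
J'=-\varrho_1v^{-D-1}w^2r\,G.
\end{equation}
So $J'$ is first positive and then negative. Since $J(\pm1)=0$, we have $J>0$ on $(-1,1)$.

Now let $Z=\Lambda\psi^2+D\Gamma v^2\psi'^2$. Formula \eqref{parts} with $g=\psi^2$ gives $\Lambda\int\psi^3d\nu=2\int\Gamma v^2\psi'^2\psi\,d\nu$. With $g=Z$ it then gives
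\begin{equation}\label{cubic}
\Lambda^2\Big(1+\frac D2\Big)\int\psi^3d\nu=\int Z'\Phi.
\end{equation}
In terms of $\zeta=v^2\psi'=wr$, the equation for $\psi$ is
$$-\Lambda\psi=\Gamma\zeta'+(b-d\,x)\zeta+D\Gamma\frac wv\zeta.$$
Differentiating $Z=\Lambda\psi^2+D\Gamma\zeta^2/v^2$ and substituting this expression, we find
$$Z'=\frac{2\zeta}{v^2}\big((D-1)\Gamma\zeta'-\beta\zeta\big)=\frac{2wr}{v^2}\big((D-1)\Gamma wr'-rG\big).$$
By \eqref{dJ} and an integration by parts,
\begin{align*}
\frac12\int Z'\Phi&=\int\Big(-(D-1)J\frac{wr^2}{v^2}+J'\frac{r^2}v\Big)\\
&=-\int J\frac{r^2}v\Big(\frac{2r'}r+D\frac wv\Big)=-2\int J\,\frac{r^2}v\,\frac{\Theta'}\Theta .
\end{align*}
This is negative by Lemma \ref{Theta}, and \eqref{cubic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The constant solution has index one in $S_f$ exactly when $\lambda\le\lambda_1$. By Lemma \ref{mono}, all other solutions of index one are monotone. Theorem \ref{A} accounts for the decreasing ones, and for the increasing ones if $d_+=d_-$. It remains to find the increasing solutions with $\mu\ge\Lambda$ when $b<0$. We call such a solution \emph{stable} if $\mu>\Lambda$.

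For any increasing solution, \eqref{parts} shows that
$$\tau=\int(u^q-u)\,u\psi\,\varrho=\int(1-v^2)\psi\,d\nu>0.$$
Pairing \eqref{tangent} with $u\psi$ and using \eqref{conj}, we see that along an arc of increasing solutions
\begin{equation}\label{exchange}
(\mu-\Lambda)\int u^q\dot u\,\psi\,\varrho=\dot\lambda\,\tau.
\end{equation}

\emph{Near the bifurcation point.} The second order terms of the equation along \eqref{arc} give $\dot\lambda(0)\int\phi^2\varrho=-\frac{q\lambda_1}2\int\phi^3\varrho$. Also
$$d\int\phi^3\varrho=2\int\phi\,\varrho_1=2\Big(\frac b{d+2}-\frac bd\Big)\int\varrho_1>0.$$
So $\dot\lambda(0)<0$. As $s\to0$, both $\dot u$ and the suitably normalized $\psi$ tend to $\phi$. Thus \eqref{exchange} shows that the increasing solutions near $(1,\lambda_1)$ have $\lambda<\lambda_1$ and are not stable.

\emph{Near a solution with $\mu=\Lambda$.} The kernel of $L$ is spanned by $u\psi$. Since $\tau\ne0$, the function $u^q-u$ is not in the range of $L$. By the implicit function theorem, the nearby solutions form a smooth arc with $\dot u(0)=u\psi$ and $\dot\lambda(0)=0$. Differentiating \eqref{tangent} and pairing with $u\psi$, we get
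$$\ddot\lambda(0)\,\tau=-\lambda q(q-1)\int\psi^3d\nu>0$$
by Proposition \ref{skew}. So all other nearby solutions have a larger value of $\lambda$. By \eqref{exchange}, those with $s>0$ are stable.

\emph{Continuation.} Each stable solution lies on a maximal analytic graph of stable solutions over an open interval $(\lambda',\lambda'')$. Suppose that $\lambda''<\infty$. By Lemma \ref{compact}, the graph accumulates at $\lambda''$ either at $(1,\lambda_1)$ or at an increasing solution with $\mu\ge\Lambda$. The two local descriptions above exclude $(1,\lambda_1)$ and the case $\mu=\Lambda$. If $\mu>\Lambda$, the graph can be extended. Hence $\lambda''=\infty$.

By Theorem \ref{A}, every such graph contains $u_\lambda^+$ for large $\lambda$. Two maximal graphs which meet must coincide, so there is only one. Let $(\lambda_*,\infty)$ be its domain. By Lemma \ref{compact}, $\lambda_*>0$. The graph does not accumulate at $(1,\lambda_1)$, so at $\lambda_*$ it accumulates at an increasing solution. By maximality this solution has $\mu=\Lambda$, and Proposition \ref{nondeg} gives $\lambda_*<\lambda_1$.

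Finally, any increasing solution with $\mu=\Lambda$ is the endpoint of an arc of stable solutions. That arc lies on the graph, and its endpoint does not. So this solution is the limit of $u_\lambda^+$ as $\lambda\downarrow\lambda_*$, and it is unique.
\end{proof}

\end{document}
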